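\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Can}{\mathsf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cplc}{{\rm cpl}_{\rm c}}

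\title{Causal barycenters: dual attainment and equilibria\\ in dynamic matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study attainment in the dual of the causal barycenter problem and existence of equilibria in the dynamic matching model of Acciaio, Kr\v{s}ek and Pammer. For costs that are upper-semicontinuous in the task, we construct Borel dual optimizers on arbitrary Polish spaces, without the continuum hypothesis. This gives equilibria with Borel wages for continuous costs, under coercivity and growth conditions. For general Borel costs, we show that universally measurable dual optimizers always exist if and only if there is a medial limit. Necessity is witnessed by a single two-period market with compact spaces and bounded lower-semicontinuous costs. This market has no equilibrium with Borel wages, and whether it has one with universally measurable wages is independent of ZFC.
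\end{abstract}

\section{Introduction}

In the matching for teams model of Carlier and Ekeland \cite{CE}, the equilibrium distribution of tasks is a barycenter in the sense of optimal transport, see also \cite{AC}, and equilibrium wages solve the dual problem. Acciaio, Kr\v{s}ek and Pammer \cite{AKP} extended this model to agents whose types evolve in time. Since agents cannot anticipate their future types, their strategies are causal couplings \cite{BBLZ}, and one is led to the causal barycenter problem.

\medskip An equilibrium wage must deter \emph{every} deviation, including those whose task distribution is singular to the equilibrium one. One therefore needs dual optimizers that are feasible for all task distributions at once. Kr\v{s}ek and Pammer \cite[Theorem 4.23]{KP} proved attainment, on $\sigma$-compact task spaces, for a relaxed dual in which the wages may depend on the task distribution. They removed this dependence in \cite[Theorem 4.28]{KP}, using the continuum hypothesis and universally measurable potentials. To our knowledge these are the best available results. The natural goal is unrelaxed attainment for all measurable costs, with no additional axiom. We prove it for a large class of costs, show that it cannot be proved in general, and identify the exact axiom that it requires.

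\medskip{\bf Dual attainment}

\smallskip Theorem \ref{thm:usc} gives duality and a \emph{Borel} dual optimizer, with constraints holding pointwise, whenever the costs are upper-semicontinuous in the task. It needs no set-theoretic hypothesis, no $\sigma$-compactness and no regularity in the type. If upper-semicontinuity holds only for a finer Polish topology, we obtain analytically measurable optimizers. This covers switching costs, and arbitrary Borel costs when there are countably many types. The proof solves the problem on a countable tree of tasks and extends the wages one period at a time.

\medskip For arbitrary Borel costs on Polish spaces, Theorem \ref{thm:medial} replaces the continuum hypothesis by the weaker assumption that a medial limit exists. Here the method has precedents. Capacitability was brought to transport duality by Kellerer \cite{Kel} and is used in \cite{KP}. Medial limits were applied to superhedging by Nutz \cite{Nu}, and the two tools were combined for robust utility maximization by Bartl, Cheridito and Kupper \cite{BCK}.

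\medskip{\bf Dynamic matching models}

\smallskip Existence of equilibria for lower-semicontinuous costs, under coercivity and a growth bound, is asserted in \cite[Theorem 6.5]{AKP}.\footnote{Numbered references to \cite{AKP} are to the arXiv version.} The proof there takes its wages from the relaxed dual. These satisfy the dual inequality only for couplings whose task marginal is the barycenter, while the verification step \cite[Lemma 6.3]{AKP} needs it for all marginals. Theorem \ref{thm:equi} and Corollary \ref{cor:equi} supply wages that do work for all marginals. For continuous costs they are Borel, and the same wages support every causal barycenter that satisfies an integrability condition. Example \ref{ex:sharp} shows that this condition cannot be dropped and that continuous wages need not exist.

\medskip{\bf Necessity of medial limits}

\smallskip For lower-semicontinuous costs the gap cannot be closed. We construct a market that satisfies all hypotheses of \cite[Theorem 6.5]{AKP}, in which every equilibrium wage averages to a medial limit. Medial limits are never Borel, so that theorem is false for Borel wages. By a result of Larson \cite{La}, it is not provable in ZFC for universally measurable wages either. Theorem \ref{thm:equiv} states the resulting equivalence. The obstruction is akin to Blackwell's theorem that limits in probability cannot be identified by a Borel function \cite{Bl}. The new point is that causality lets an agent hide from the wage which of uncountably many laws he is going to follow.

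\medskip Section \ref{sec:setting} fixes the notation. Section \ref{sec:bary} treats duality for causal barycenters, and Section \ref{sec:matching} treats equilibria. Three technical lemmata are proved in the appendix.

\section{Setting and preliminaries}\label{sec:setting}

Fix $N,T\in\N$ and put $I\coloneqq\{0,\ldots,N\}$. We write $x_{s:t}=(x_s,\ldots,x_t)$, and similarly for products of sets. The task space $\Yc=\Yc_{1:T}$ and the type spaces $\Omega^i=\Omega^i_{1:T}$, $i\in I$, are products of Polish spaces. We are given laws $\P^i\in\Pc(\Omega^i)$ and Borel costs $c^i:\Omega^i\times\Yc\to[0,\infty)$. For a filtered process as in \cite{AKP}, our $c^i(\omega,y)$ stands for $c^i(X^i(\omega),y)$. Costs bounded below by an integrable function of $\omega$ reduce to this case by subtracting that function. The following is a standing assumption.

\begin{assumption}\label{ass}
For every $i\in I$ and $y\in\Yc$, there are a neighborhood $O$ of $y$ and a $\P^i$-integrable Borel function $\ell:\Omega^i\to[0,\infty)$ such that $c^i\le\ell$ on $\Omega^i\times O$.
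\end{assumption}

This holds under the growth bound of \cite[Theorem 6.5]{AKP}, namely $c^i(\omega,y)\le\ell^i(\omega)+k(y)$ with $\ell^i$ integrable and $k$ bounded on compact sets. It implies that
\[\kappa(y)\coloneqq\sum_{i\in I}\int c^i(\omega,y)\,\P^i(\dd\omega)\]
is locally bounded. By the Lindel\"of property, we can cover $\Yc$ by nonempty open boxes $O_j=\prod_tO_{j,t}$, $j\in\N$, and choose real-valued integrable Borel functions $0\le L^i_1\le L^i_2\le\cdots$ with
\[c^i\le L^i_n\quad\text{on }\Omega^i\times(O_1\cup\cdots\cup O_n).\]
A function on $\Omega^i$ is \emph{dominated} if it is bounded above by some $L^i_n$ plus a constant. Thus $\sup_{y\in K}c^i(\cdot,y)$ is dominated for every compact $K$.

\medskip Let $\P^i_t(\omega_{1:t-1};\dd\omega_t)$ be the successive kernels of $\P^i$, with $\P^i_1$ the first marginal. We write $\E^i_t\varphi(\omega_{1:t})$ for the integral of $\varphi$ against $\P^i_{t+1}\otimes\cdots\otimes\P^i_T$. Going backwards in time and replacing the kernels by Dirac masses on null sets, we fix versions for which all $\E^i_tL^i_n$ are finite everywhere.

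\medskip A measure $\pi\in\Pc(\Omega^i\times\Yc)$ with first marginal $\P^i$ is \emph{causal} if, for every $t$, the variables $y_{1:t}$ and $\omega$ are conditionally independent given $\omega_{1:t}$. Equivalently,
\begin{equation}\label{eq:causal}
\int\big(\varphi(\omega)-\E^i_t\varphi(\omega_{1:t})\big)\psi(y_{1:t})\,\pi(\dd\omega,\dd y)=0
\end{equation}
for all $t$, all bounded Borel $\varphi$ and all bounded continuous $\psi$. The set of such $\pi$ is $\cplc(\P^i,\ast)$, and $\cplc(\P^i,\nu)$ is the subset with second marginal $\nu$. Under a causal $\pi$, the law of $\omega_{t+1}$ given $(\omega_{1:t},y_{1:t})$ is $\P^i_{t+1}(\omega_{1:t};\cdot)$. A Borel map $r$ between path spaces is \emph{adapted} if $r(y)_t$ depends only on $y_{1:t}$. Applying an adapted map to $y$ preserves causality.

\medskip A function is \emph{analytically measurable} if it is measurable for the $\sigma$-algebra generated by the analytic sets. Such functions are universally measurable. Universal measurability is preserved by composition and by integration against Borel kernels, and Fubini's theorem applies; see \cite[Section 7.7]{BS}.

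\begin{definition}
A \emph{medial limit} is a linear functional $m$ on $\ell^\infty$ with $\liminf\le m\le\limsup$, which is universally measurable on $[0,1]^\N$ and satisfies
\begin{equation}\label{eq:medial}
\int m(b)\,Q(\dd b)=m\Big(\Big(\int b_n\,Q(\dd b)\Big)_{n\in\N}\Big),\qquad Q\in\Pc([0,1]^\N).
\end{equation}
\end{definition}

Medial limits exist under the continuum hypothesis, by Mokobodzki and Christensen \cite{Me,Ch}, and under Martin's axiom, by Normann \cite{No}. Larson \cite{La} showed that, if ZFC is consistent, so is ZFC together with the statement that there is no universally measurable finitely additive probability on $\N$ vanishing on singletons. In such a model there is no medial limit.

\section{Causal barycenters}\label{sec:bary}

A \emph{plan} $(\nu,\pi^{0:N})$ consists of $\nu\in\Pc(\Yc)$ and $\pi^i\in\cplc(\P^i,\nu)$, $i\in I$. Its cost is $\sum_i\int c^i\,\dd\pi^i$. The causal barycenter problem is to minimize this cost, and we denote the infimum by $B=B(c)$. Constant tasks show that $0\le B\le\inf\kappa<\infty$.

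\subsection{Weak duality}

A \emph{wage scheme} is a family $w=(w^i)_{i\in I}$ of universally measurable functions $w^i:\Yc\to\R$ with $\sum_iw^i=0$ everywhere. Set
\[V^i(w^i)\coloneqq\inf_{\pi\in\cplc(\P^i,\ast)}\int(c^i-w^i)\,\dd\pi,\]
where an integral is $+\infty$ if the positive part of the integrand is not integrable. Constant tasks give $V^i(w^i)\le\int c^i(\cdot,y)\,\dd\P^i-w^i(y)<\infty$ for every $y$. Since the wages sum to zero, it follows that
\begin{equation}\label{eq:wbound}
|w^i|\le\kappa+\sum_{j\in I}V^j(w^j)^-,\qquad i\in I.
\end{equation}

\begin{definition}\label{def:dual}
A \emph{dual pair} $(w,u)$ consists of a wage scheme $w$ and universally measurable functions $u^i_t:\Omega^i_{1:t}\times\Yc_{1:t-1}\to[-\infty,\infty)$ such that
\[u^i_t(\omega_{1:t},y_{1:t-1})\le U^i_t(\omega_{1:t},y_{1:t})\qquad\text{for all }i,\ t\in\{1,\ldots,T\},\ \omega,\ y,\]
where $U^i_T\coloneqq c^i-w^i$ and, for $t<T$,
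\[U^i_t(\omega_{1:t},y_{1:t})\coloneqq\int u^i_{t+1}(\omega_{1:t+1},y_{1:t})\,\P^i_{t+1}(\omega_{1:t};\dd\omega_{t+1}).\]
Its \emph{value} is $\sum_iv^i$, where $v^i\coloneqq\int u^i_1\,\dd\P^i_1$. The supremum of the values is $D=D(c)$.
\end{definition}

If $\varphi\ge c^i(\cdot,y)$ is Borel and dominated, backward induction gives
\begin{equation}\label{eq:ubound}
u^i_t(\cdot,y_{1:t-1})\le U^i_t(\cdot,y_{1:t})\le\E^i_t\varphi-w^i(y).
\end{equation}
So the integrals above are well defined. The definition also makes sense for arbitrary real functions $c^i$ with dominated sections $c^i(\cdot,y)$, measurable or not, and $D$ is increasing in $c$. We may replace $(w^i,u^i)$ by $(w^i-\alpha^i,u^i+\alpha^i)$ for constants with $\sum_i\alpha^i=0$. Hence a pair of finite value can be \emph{normalized} so that all $v^i$ are equal.

\begin{remark}
This is the unrelaxed dual of \cite[Section 5.2]{AKP}, written in terms of value functions. For real-valued $u$, the functions $f^i\coloneqq u^i_1$ and $G^i\coloneqq-\sum_{t=2}^T(u^i_t-U^i_{t-1})$ satisfy $f^i+w^i\le c^i+G^i$ everywhere, and $G^i$ is a sum of martingale increments as required there. If the costs and wages are bounded, replacing $u$ by $u\vee(-k)$ for large $k$ gives a dual pair in which all functions are bounded.
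\end{remark}

\begin{proposition}\label{prop:weak}
\begin{enumerate}
\item Every wage scheme satisfies $\sum_iV^i(w^i)\le B$.
\item Every dual pair satisfies $v^i\le V^i(w^i)$. In particular $D\le B$, and a normalized pair of value $B$ satisfies $|w^i|\le\kappa$.
\item If $(w,u)$ has value $B$ and $(\nu,\pi^{0:N})$ is an optimal plan, then $u^i_t=U^i_t$ holds $\pi^i$--a.s.\ for all $i$ and $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that all $V^i(w^i)$ are finite. By \eqref{eq:wbound}, $w$ is then bounded on compact sets. For a plan with compactly supported $\nu$, the wage integrals cancel, so its cost is at least $\sum_iV^i(w^i)$. By Lemma \ref{lem:trunc}, such plans approximate $B$.

\smallskip(ii) Let $\pi$ be causal with $(c^i-w^i)^+$ integrable. By backward induction and causality, the positive parts of $u^i_t$ and $U^i_t$ are $\pi$-integrable and $\int U^i_t\,\dd\pi=\int u^i_{t+1}\,\dd\pi$ for $t<T$. Thus
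\[v^i\le\int U^i_1\,\dd\pi=\int u^i_2\,\dd\pi\le\cdots\le\int U^i_T\,\dd\pi=\int(c^i-w^i)\,\dd\pi.\]
The remaining claims follow from (i) and \eqref{eq:wbound}.

\smallskip(iii) Let $S^i\coloneqq\sum_t(U^i_t-u^i_t)\ge0$, with $S^i\coloneqq\infty$ where some $u^i_t=-\infty$. As $v^i$ is finite, the chain above gives $\int(c^i-w^i)\,\dd\pi=v^i+\int S^i\,\dd\pi$ for every $\pi$ as in (ii). Given $\varepsilon>0$, let $K$ and the truncated plan $(\tilde\nu,\tilde\pi^{0:N})$ be as in Lemma \ref{lem:trunc}. Since $w$ is bounded on $K$, summing over $i$ yields $\sum_i\int S^i\,\dd\tilde\pi^i\le\varepsilon$. The truncation is the identity on $K$, so $\int_{\{y\in K\}}S^i\,\dd\pi^i\le\varepsilon$. Hence $\pi^i(S^i>\delta)\le\varepsilon+\varepsilon/\delta$ for every $\delta>0$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Dual attainment for upper-semicontinuous costs}

The first main result requires no axiom beyond ZFC.

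\begin{theorem}\label{thm:usc}
\begin{enumerate}
\item If $c^i(\omega,\cdot)$ is upper-semicontinuous for all $i$ and $\omega$, then $D=B$, and $D$ is attained by a Borel dual pair.
\item If there is a Polish topology on $\Yc$, finer than the given one, for which all $c^i(\omega,\cdot)$ are upper-semicontinuous, then $D=B$, and $D$ is attained by an analytically measurable dual pair.
\end{enumerate}
\end{theorem}

\begin{remark}
The topology in (ii) need not be a product topology. Countably many Borel functions can be made continuous by refining a Polish topology, without changing the Borel sets \cite[Theorem 13.11]{Ke}. So (ii) applies to all Borel costs when the $\Omega^i$ are countable. It also applies to $c^i(\omega,y)=\tilde c^i(\omega,y)+k^i(y)$ with $\tilde c^i$ upper-semicontinuous in $y$ and $k^i$ Borel, for instance a switching cost $\mathbf 1_{\{y_1\ne y_2\}}$. We do not know whether Borel optimizers always exist in case (ii).
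\end{remark}

Let $\tau$ be the given topology in case (i) and the finer one in case (ii). In this subsection, `measurable' means Borel in case (i) and analytically measurable in case (ii). By Assumption \ref{ass} and Fatou's lemma, $\kappa$ is $\tau$-upper-semicontinuous.

\medskip For $t\in\{0,\ldots,T\}$, let $M_t\coloneqq\N^{T-t}$, so that $M_T$ is a single point. Consider the Polish spaces
\[\Zc_t\coloneqq(\Yc,\tau)^{M_t},\qquad\Ac_t\coloneqq\Big\{a\in(\R^I)^{M_t}\,\Big\vert\,\sum_ia^i(n)=0\text{ for all }n\Big\},\]
and identify $\Zc_T$ with $\Yc$. If $x$ is indexed by $M_{t-1}$ and $k\in\N$, then $x[k]\coloneqq x(k,\cdot)$ is indexed by $M_t$. We call $z\in\Zc_t$ a \emph{$t$-tree} if $z(n)_{1:t}$ does not depend on $n$ and $z(n)_{t+s}$ depends only on $n_{1:s}$, for $1\le s\le T-t$. The common value $z(n)_{1:t}$ is its \emph{root}. The $t$-trees form a closed subset of $\Zc_t$.

\begin{lemma}\label{lem:trees}
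There are a $0$-tree $z^0$ and measurable maps $z^t:\Yc_{1:t}\to\Zc_t$, $t\in\{1,\ldots,T\}$, such that $z^T(y)=y$ and $z^t(y_{1:t})$ always lies in the closure of $\{z^{t-1}(y_{1:t-1})[k]\,\vert\,k\in\N\}$.
\end{lemma}

\begin{proof}
In case (i), take dense sequences $(d_{t,k})_{k\in\N}$ in $\Yc_t$ and set
\[z^t(y_{1:t})(n)\coloneqq(y_{1:t},d_{t+1,n_1},\ldots,d_{T,n_{T-t}}).\]

In case (ii), fix $y^0\in\Yc$ and $t<T$, and let $(G_k)_{k\in\N}$ be a base of the space of $(t+1)$-trees. The set of all $(y_{1:t},z)$ such that $z\in G_k$ and the root of $z$ begins with $y_{1:t}$ is Borel. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, it admits an analytically measurable selector $\zeta_k$ on its projection to $\Yc_{1:t}$, which is analytic. Off this projection, let $\zeta_k(y_{1:t})$ be the constant tree $(y_{1:t},y^0_{t+1:T})$. Define $z^t(y_{1:t})[k]\coloneqq\zeta_k(y_{1:t})$. Then $z^t(y_{1:t})$ is a $t$-tree with root $y_{1:t}$. The trees $\zeta_k(y_{1:t})$ are dense among all $(t+1)$-trees whose root begins with $y_{1:t}$, and $z^{t+1}(y_{1:t+1})$ is such a tree.
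\end{proof}

Next we define the value functions of an agent who chooses among the tasks $z(n)$ and is paid $a^i(n)$. Set $\Phi^i_T(\omega,z,a)\coloneqq c^i(\omega,z)-a^i$ on $\Omega^i\times\Zc_T\times\Ac_T$. For $t=T,\ldots,1$ and $(z,a)\in\Zc_{t-1}\times\Ac_{t-1}$, set
\begin{align*}
\phi^i_t(\omega_{1:t},z,a)&\coloneqq\inf_{k\in\N}\Phi^i_t(\omega_{1:t},z[k],a[k]),\\
\Phi^i_{t-1}(\omega_{1:t-1},z,a)&\coloneqq\int\phi^i_t(\omega_{1:t},z,a)\,\P^i_t(\omega_{1:t-1};\dd\omega_t).
\end{align*}

\begin{lemma}\label{lem:usc}
The functions $\phi^i_t$ and $\Phi^i_t$ are Borel with values in $[-\infty,\infty)$, and they are upper-semicontinuous in $(z,a)$.
\end{lemma}

\begin{proof}
By backward induction, they are Borel and bounded above by $\E^i_t[c^i(\cdot,z(n))]-a^i(n)$, for any index $n$. The function $\Phi^i_T$ is upper-semicontinuous in $(z,a)$, and this property passes to infima. It remains to treat the integral. Let $(z_j,a_j)\to(z,a)$ and fix $n$. The points $z_j(n)$ lie in a compact set and the numbers $a^i_j(n)$ are bounded. Hence $\sup_j\phi^i_t(\cdot,z_j,a_j)\le\E^i_tL^i_p+C$ for some $p$ and $C$, and Fatou's lemma applies.
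\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usc}]
\emph{Step 1: wages on the tree $z^0$.} We find $a^0\in\Ac_0$ with
\begin{equation}\label{eq:step1}
|a^{0,i}(n)|\le\kappa(z^0(n))\quad\text{and}\quad\Phi^i_0(z^0,a^0)\ge\frac{B}{N+1},\qquad i\in I,\ n\in M_0.
\end{equation}
For $j\in\N$, consider the problem with task space $\{1,\ldots,j\}^T$ and costs $c^i(\omega,z^0(n))$. Denote its values by $B_j$ and $V^i_j$. As $n\mapsto z^0(n)$ is adapted, $B_j\ge B$.

For $\nu$ in the simplex $\Pc(\{1,\ldots,j\}^T)$, let $F^i(\nu)$ be the infimum of the $i$-th cost over $\cplc(\P^i,\nu)$, and put $F^i\coloneqq\infty$ off the simplex. By \eqref{eq:causal}, $F^i$ is convex. It is finite on the simplex, because product couplings are causal, and its conjugate is $-V^i_j$. For proper convex functions on a Euclidean space whose domains share a relative interior point, the conjugate of the sum is the infimal convolution of the conjugates, and the infimum is attained \cite[Theorem 16.4]{Ro}. Evaluating at $0$ gives a wage scheme $a_j$ with $\sum_iV^i_j(a^i_j)=B_j$. After adding constants, $V^i_j(a^i_j)=B_j/(N+1)\ge0$ for all $i$. Then $|a^i_j(n)|\le\kappa(z^0(n))$ by \eqref{eq:wbound}.

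Extend $a_j$ to $M_0$ by $a_j(n)\coloneqq a_j(n\wedge j)$, with the minimum taken coordinatewise, and let $z_j(n)\coloneqq z^0(n\wedge j)$. The infima defining $\Phi^i_0(z_j,a_j)$ are minima over $k\le j$. Choosing the least minimizer at each time is a Borel adapted strategy with expected net cost $\Phi^i_0(z_j,a_j)$. Hence $\Phi^i_0(z_j,a_j)\ge V^i_j(a^i_j)\ge B/(N+1)$. We have $z_j\to z^0$, and by a diagonal argument a subsequence of $(a_j)$ converges to some $a^0$. Lemma \ref{lem:usc} gives \eqref{eq:step1}.

\medskip\emph{Step 2: extension in time.} We construct measurable maps $a^t:\Yc_{1:t}\to\Ac_t$, $t\in\{1,\ldots,T\}$, such that, suppressing the argument $y$,
\begin{equation}\label{eq:step2}
|a^{t,i}(n)|\le\kappa(z^t(n))\quad\text{and}\quad(z^t,a^t)\in\overline{\big\{(z^{t-1}[k],a^{t-1}[k])\,\big\vert\,k\in\N\big\}}.
\end{equation}
Suppose that $a^{t-1}$ is given. Fix a metric on $\Zc_t$, and let $k_j=k_j(y_{1:t})$ be the least $k$ for which $z^{t-1}[k]$ is within distance $1/j$ of $z^t$. It exists by Lemma \ref{lem:trees} and is measurable. For every $i$ and $n$,
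\[\limsup_j\big|a^{t-1,i}[k_j](n)\big|\le\limsup_j\kappa\big(z^{t-1}[k_j](n)\big)\le\kappa(z^t(n)).\]
By Lemma \ref{lem:cluster}, there is a measurable $a^t$ which, at each $y_{1:t}$, is a subsequential limit of $(a^{t-1}[k_j])_j$. It satisfies \eqref{eq:step2}.

\medskip\emph{Step 3: the dual pair.} Define the measurable functions
\[w(y)\coloneqq a^T(y),\qquad u^i_t(\omega_{1:t},y_{1:t-1})\coloneqq\phi^i_t\big(\omega_{1:t},z^{t-1}(y_{1:t-1}),a^{t-1}(y_{1:t-1})\big).\]
The associated functions of Definition \ref{def:dual} are $U^i_t=\Phi^i_t(\cdot,z^t,a^t)$, for $t=T$ because $z^T(y)=y$. The infimum of an upper-semicontinuous function over a set equals its infimum over the closure. So \eqref{eq:step2} and Lemma \ref{lem:usc} give $u^i_t\le U^i_t$ everywhere. The value of $(w,u)$ is $\sum_i\Phi^i_0(z^0,a^0)\ge B$, and Proposition \ref{prop:weak} gives equality.
\end{proof}

\subsection{Dual attainment for Borel costs}

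\begin{theorem}\label{thm:medial}
If a medial limit exists, then for all Borel costs satisfying Assumption \ref{ass} we have $D=B$, and $D$ is attained.
\end{theorem}

Let $m$ be a medial limit. For a sequence $x$ in $[-\infty,\infty)$ that is bounded above, set $m(x)\coloneqq\inf_km(x\vee(-k))$. This extension is universally measurable and monotone, commutes with adding constants, and ignores finitely many terms. If $f_n$ are universally measurable and $f_n\le\varphi$ for a real-valued Borel function $\varphi\in L^1(P)$, then
\begin{equation}\label{eq:fatou}
m\Big(\Big(\int f_n\,\dd P\Big)_n\Big)\le\int m\big((f_n)_n\big)\,\dd P.
\end{equation}
To see this, apply \eqref{eq:medial} to the law of the bounded sequence $((f_n-\varphi)\vee(-k))_n$, and let $k\to\infty$ by monotone convergence.

\begin{lemma}\label{lem:closed}
Let $c^i_n,c^i$ be real functions on $\Omega^i\times\Yc$ with $\limsup_nc^i_n\le c^i$, such that $\sup_nc^i_n(\cdot,y)$ and $c^i(\cdot,y)$ are dominated for every $y$. If $D(c_n)\ge\beta\in\R$ for all $n$, then $c$ admits a dual pair of value at least $\beta$.
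\end{lemma}

\begin{proof}
Take normalized dual pairs $(w_n,u_n)$ for $c_n$ of value at least $\beta-1/n$, and fix $y$. Integrating \eqref{eq:ubound} for $t=1$ shows that $w^i_n(y)$ is bounded above in $n$. Since $\sum_iw^i_n(y)=0$, it is bounded. By \eqref{eq:ubound} again, $u^i_{n,t}(\cdot,y_{1:t-1})\le\E^i_tL^i_p+C$, with $p$ and $C$ depending on $y$ but not on $n$. Define
\[w^i\coloneqq m\big((w^i_n)_n\big),\qquad u^i_t\coloneqq m\big((u^i_{n,t})_n\big).\]
By linearity, $w$ is a wage scheme. At each point and for each $\varepsilon>0$, we have $u^i_{n,T}\le c^i+\varepsilon-w^i_n$ for large $n$. Hence $u^i_T\le c^i-w^i$. The inequalities $u^i_t\le U^i_t$ for $t<T$, as well as $v^i\ge\beta/(N+1)$, follow from \eqref{eq:fatou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:medial}]
\emph{Step 1: $D=B$ for bounded Borel costs.} After an affine change, $0\le c^i\le1$. Every Polish space is Borel isomorphic to a compact metric space, and neither $B$ nor $D$ depends on the topologies. So we may assume that all $\Omega^i_t$ and $\Yc_t$ are compact. We regard a family of costs as one function on the disjoint union $E$ of the spaces $\Omega^i\times\Yc$.

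If $c$ is lower-semicontinuous, choose continuous $c_n\ge0$ increasing to $c$. Theorem \ref{thm:usc} and Lemma \ref{lem:compact} give $D(c)\ge D(c_n)=B(c_n)\uparrow B(c)$. Hence $D(c)=B(c)$ in this case.

For any $A\subseteq E\times[0,1]$, define
\[c_A(e)\coloneqq\inf\big(\{r\,\vert\,(e,r)\in A\}\cup\{1\}\big),\qquad\Gamma(A)\coloneqq-D(c_A).\]
The set function $\Gamma$ is bounded and increasing. If $A_n\uparrow A$, then $c_{A_n}\downarrow c_A$, and $\Gamma(A_n)\uparrow\Gamma(A)$ by Lemma \ref{lem:closed}. If $A_n\downarrow A$ are compact, then the $c_{A_n}$ are lower-semicontinuous and increase to $c_A$. So $\Gamma(A_n)\downarrow\Gamma(A)$, by the previous paragraph and Lemma \ref{lem:compact}. By Choquet's theorem \cite[Theorem III.28]{DM}, these properties imply that $\Gamma(A)=\sup\{\Gamma(K)\,\vert\,K\subseteq A\text{ compact}\}$ for every Borel set $A$. Let $A$ be the graph of a Borel cost $c$. Then $c_A=c\le c_K$ for $K\subseteq A$, and therefore
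\[D(c)=\inf_KD(c_K)=\inf_KB(c_K)\ge B(c).\]
The reverse inequality is Proposition \ref{prop:weak}.

\medskip\emph{Step 2: the general case.} Fix points $o_j\in O_j$. Given $n\in\N$ and $y\in\Yc$, let $t\in\{0,\ldots,T\}$ be maximal such that $y_{1:t}\in O_{j,1:t}$ for some $j\le n$. With the least such $j$, put $r_n(y)\coloneqq(y_{1:t},o_{j,t+1:T})$. This is an adapted map of $\Yc$ into $O_1\cup\cdots\cup O_n$, equal to the identity on that set. The costs $c^i_n(\omega,y)\coloneqq c^i(\omega,r_n(y))$ satisfy $0\le c^i_n\le L^i_n$, and $B(c_n)\ge B(c)$ because $r_n$ maps plans to plans.

For $k\in\N$, the costs $(c^i_n-L^i_n)\vee(-k)$ are bounded. By Step 1, their dual value is at least $\beta_n\coloneqq B(c)-\sum_i\int L^i_n\,\dd\P^i$. Letting $k\to\infty$ in Lemma \ref{lem:closed}, we obtain a dual pair for $(c^i_n-L^i_n)_i$ of value at least $\beta_n$. Adding $\E^i_tL^i_n$ to $u^i_t$ shows that $D(c_n)\ge B(c)$. Finally, for each $y$ we have $r_n(y)=y$ for all large $n$. So Lemma \ref{lem:closed} applies once more and gives a dual pair for $c$ of value at least $B(c)$. Proposition \ref{prop:weak} concludes the proof.
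\end{proof}

\section{Dynamic matching models}\label{sec:matching}

\subsection{Problem formulation}

We recall the model of \cite[Section 6]{AKP}. Group $0$ consists of principals and groups $1,\ldots,N$ of workers. A member of group $i$ learns his type $\omega\sim\P^i$ over time and chooses a task $y$ causally. He bears the cost $c^i(\omega,y)$ and receives $w^i(y)$. Each team has one member from every group, so all groups must generate the same distribution of tasks.

\begin{definition}
An \emph{equilibrium} $(w,\nu,\pi^{0:N})$ consists of a wage scheme and a plan such that $\int(c^i-w^i)\,\dd\pi^i=V^i(w^i)$ for every $i\in I$.
\end{definition}

This is \cite[Definition 6.2]{AKP}, with wages allowed to be universally measurable. We say explicitly when they are Borel.

\subsection{Existence of equilibria}

\begin{lemma}\label{lem:verif}
\begin{enumerate}
\item In every equilibrium, the plan is optimal, $w^i\in L^1(\nu)$ for all $i$, and $\sum_iV^i(w^i)=B$.
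\item If $(w,u)$ is a dual pair of value $B$ and $(\nu,\pi^{0:N})$ is an optimal plan with $\kappa\in L^1(\nu)$, then $(w,\nu,\pi^{0:N})$ is an equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $V^i(w^i)<\infty$, the function $(c^i-w^i)^+$ is $\pi^i$-integrable. As $c^i\ge0$, so is $(w^i)^-$. The wages sum to zero, so they all lie in $L^1(\nu)$. Hence $\sum_iV^i(w^i)$ equals the cost of the plan, which is at least $B$. Now apply Proposition \ref{prop:weak}.(i).

\smallskip(ii) By Proposition \ref{prop:weak}.(ii) and \eqref{eq:wbound}, $w^i\in L^1(\nu)$. In the inequalities $v^i\le V^i(w^i)\le\int(c^i-w^i)\,\dd\pi^i$, both outer terms sum to $B$ over $i$. So all of them are equalities.
\end{proof}

\begin{theorem}\label{thm:equi}
Suppose that the hypothesis of Theorem \ref{thm:usc}.(i) holds, or that of Theorem \ref{thm:usc}.(ii), or that a medial limit exists. Then there is a dual pair $(w,u)$, respectively Borel, analytically measurable or universally measurable, with $|w^i|\le\kappa$ and the following properties for every optimal plan $(\nu,\pi^{0:N})$.
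\begin{enumerate}
\item For all $i$ and $t$, $\pi^i$--almost surely, the chosen task $y_t$ minimizes the continuation cost $U^i_t(\omega_{1:t},y_{1:t-1},\cdot)$ over $\Yc_t$, and the minimum is $u^i_t(\omega_{1:t},y_{1:t-1})$.
\item If $\kappa\in L^1(\nu)$, then $(w,\nu,\pi^{0:N})$ is an equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize the pair given by Theorem \ref{thm:usc} or \ref{thm:medial}, and apply Proposition \ref{prop:weak} and Lemma \ref{lem:verif}.(ii).
\end{proof}

\begin{corollary}\label{cor:equi}
Let the closed balls of $\Yc$ be compact, and let every $c^i(\omega,\cdot)$ be continuous. Suppose that, for some $y^0\in\Yc$, $C\ge0$ and $\ell\in L^1(\P^1)$,
\[d_\Yc(y^0,y)+\kappa(y)\le C\,c^1(\omega,y)+\ell(\omega)\qquad\text{for all }\omega,\ y.\]
Then optimal plans exist, and one Borel wage scheme forms an equilibrium with each of them.
\end{corollary}

\begin{proof}
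The map $\omega\mapsto c^i(\omega,\cdot)$ is Borel with values in the Polish space $C(\Yc)$, endowed with locally uniform convergence. Refining the topology of $\Omega^i$ makes it continuous \cite[Theorem 13.11]{Ke}, and then $c^i$ is jointly continuous. Lemma \ref{lem:compact} gives an optimal plan. The assumed bound shows that $\kappa\in L^1(\nu)$ for every optimal plan, so Theorem \ref{thm:equi} applies.
\end{proof}

The bound in the corollary is automatic when $\Yc$ is compact. It also holds for $\Yc=\R^{dT}$ and $c^i(\omega,y)=\lambda^i\|X^i(\omega)-y\|^p$, with $p\ge1$, $\lambda^i>0$ and $X^i\in L^p(\P^i)$.

\begin{example}[Wages need not be continuous or integrable]\label{ex:sharp}
Let $N=1$, $T=2$ and $\Omega^0=\Omega^1=\Yc=Z\times\{0,1\}$ with $Z\subseteq\R$. In both groups $\omega_1$ has law $\rho$. Given $\omega_1$, the probability of $\omega_2=1$ is $\frac12$ for principals and $\frac12+\delta(\omega_1)$ for workers. Let
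\[c^0(\omega,y)=c^1(\omega,y)=2|\omega_1-y_1|+H(y_1)|\omega_2-y_2|.\]
We consider two choices of the data:
\begin{enumerate}[label=(\alph*)]
\item $Z=[-1,1]$, $\rho$ uniform, $H=1$ and $\delta(z)=z/2$;
\item $Z=\N$, $\rho(\{z\})=2^{-z}$, $H(z)=4^z$ and $\delta(z)=4^{-z}$.
\end{enumerate}
Put $\sigma(z)\coloneqq1$ if $\delta(z)\ge0$ and $\sigma(z)\coloneqq-1$ otherwise. Take $w^1(y)=-w^0(y)=\sigma(y_1)H(y_1)(\frac12-y_2)$, and let $u^i_t$ be the infimum of $U^i_t$ over $y_t$. At time $2$ the choice $y_2=\omega_2$ is optimal, so
\[U^0_1=2|\omega_1-y_1|,\qquad U^1_1=2|\omega_1-y_1|+\sigma(y_1)H(y_1)\delta(\omega_1).\]
In both cases, these functions are minimized only at $y_1=\omega_1$. The pair thus has value $\int H|\delta|\,\dd\rho$. This is also the cost of the plan in which everyone follows his type, except that workers deviate at time $2$ with conditional probability $|\delta|$ so as to make $y_2$ uniform. By Proposition \ref{prop:weak}, the value equals $B$, and every optimal plan has $y_1=\omega_1$ in both groups.

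Now consider any equilibrium, with wages $\tilde w$, and set $\Delta(z)\coloneqq\tilde w^1(z,0)-\tilde w^1(z,1)$. Its plan is optimal by Lemma \ref{lem:verif}, and almost every agent chooses $y_2$ to minimize his net cost. Condition on $y_1=z$ with $\delta(z)>0$. If $\Delta(z)<H(z)$, then workers with $\omega_2=1$ choose $1$ and principals with $\omega_2=0$ choose $0$. The probability of $y_2=1$ would be at least $\frac12+\delta(z)$ in one group and at most $\frac12$ in the other. If $\Delta(z)>H(z)$, then all workers choose $0$ and all principals choose $1$. Both are impossible, and the case $\delta(z)<0$ is symmetric. Hence $\Delta=\sigma H$ holds $\rho$--a.e.

In case (a), equilibria exist by Corollary \ref{cor:equi}, but none has continuous wages. In case (b), workers with $\omega_2=0$ choose $0$ and principals with $\omega_2=1$ choose $1$. So each value of $y_2$ has conditional probability at least $\frac14$, and $\int|\tilde w^1|\,\dd\nu\ge\frac14\sum_z2^{-z}4^z=\infty$. By Lemma \ref{lem:verif}.(i), there is no equilibrium at all, although the costs are continuous and satisfy the hypotheses of \cite[Theorem 6.5]{AKP}. Thus the integrability condition in Theorem \ref{thm:equi}.(ii) cannot be omitted.
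\end{example}

\subsection{Necessity of medial limits}

Let $\Can\coloneqq\{0,1\}^\N$, with coordinatewise addition modulo $2$ and Haar probability $\lambda$. We order $\Can$ by identifying it with the middle-thirds Cantor set. For $\mu\in\Pc(\Can)$, write $b_n(\mu)\coloneqq\int z_n\,\mu(\dd z)$, and set
\[\Theta\coloneqq\big\{\mu\in\Pc(\Can)\,\big\vert\,\exists\,g\in[0,1]\ \ \forall n\in\N:\ |b_n(\mu)-g|\le2^{-n}\big\}.\]
This set is compact. The function $g(\mu)\coloneqq\lim_nb_n(\mu)$ is continuous on $\Theta$, as a uniform limit. Every nonempty compact metric space is a continuous image of $\Can$ \cite[Theorem 4.18]{Ke}. So we can fix a continuous surjection $s\mapsto\mu_s$ from $\Can$ onto $\Theta$, and we write $g_s\coloneqq g(\mu_s)$. By the portmanteau theorem, the set
\[R\coloneqq\big\{(s,x,z)\in\Can\times[0,1]\times\Can\,\big\vert\,\mu_s([0,z))\le x\le\mu_s([0,z])\big\}\]
is closed. Let $q_s$ be the quantile function of $\mu_s$. For each $s$ and all but countably many $x$, the point $q_s(x)$ is the only $z$ with $(s,x,z)\in R$.

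\begin{definition}
The market $\mathcal M$ has $N=1$, $T=2$, task space $\Yc=\Can\times\Can$, type spaces $\Omega^0=\Omega^1=\Can\times[0,1]$ and laws $\P^0=\P^1=\lambda\otimes{\rm Leb}$. With $p(\omega,y)\coloneqq1-\mathbf 1_R(\omega_1+y_1,\omega_2,y_2)$, its costs are
\[c^1(\omega,y)\coloneqq p(\omega,y)+g_{\omega_1+y_1},\qquad c^0(\omega,y)\coloneqq p(\omega,y)+1-g_{\omega_1+y_1}.\]
\end{definition}

All spaces are compact, the kernels are constant, and the costs are lower-semicontinuous with values in $[0,2]$. So $\mathcal M$ satisfies the hypotheses of \cite[Theorem 6.5]{AKP}. An agent can select any $s=\omega_1+y_1$ while keeping $y_1$ uniformly distributed, so his first task reveals nothing about $s$.

\begin{proposition}\label{prop:market}
In $\mathcal M$, let $w$ be a wage scheme with $V^0(w^0)+V^1(w^1)=B$. Then
\[h(z)\coloneqq V^1(w^1)+\int w^1(y_1,z)\,\lambda(\dd y_1),\qquad z\in\Can,\]
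is the restriction of a medial limit to $\Can$. Moreover, $w$ is not Borel.
\end{proposition}

\begin{proof}
\emph{Step 1: $B=1$.} For $s\in\Can$, let $\pi_s$ be the causal coupling given by $y_1=\omega_1+s$ and $y_2=q_s(\omega_2)$. Its task marginal is $\lambda\otimes\mu_s$, and
\begin{equation}\label{eq:pis}
\int c^1\,\dd\pi_s=g_s,\qquad\int c^0\,\dd\pi_s=1-g_s.
\end{equation}
Hence $B\le1$. Conversely, let $\pi$ be causal with task marginal $\nu$. Consider the random variables $s\coloneqq\omega_1+y_1$ and $\hat y\coloneqq q_s(\omega_2)$. By causality, $\omega_2$ is uniform and independent of $(\omega_1,y_1)$. Thus $\E_\pi[\hat y_n]=\E_\pi[b_n(\mu_s)]$, and almost surely $y_2=\hat y$ on $\{p=0\}$. Writing $y_{2,n}$ for the $n$-th digit of $y_2$, we get
\[\Big|\int y_{2,n}\,\dd\nu-\E_\pi[g_s]\Big|\le\E_\pi[p]+2^{-n}.\]
So in every plan, the workers' cost is at least $\int y_{2,n}\,\dd\nu-2^{-n}$ and the principals' cost is at least $1-\int y_{2,n}\,\dd\nu-2^{-n}$. Adding these and letting $n\to\infty$ gives $B\ge1$.

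\medskip\emph{Step 2: constraints on $h$.} By \eqref{eq:wbound}, $w$ is bounded. Adding a constant to $w^1=-w^0$ does not change $h$, so we may assume that $V^1(w^1)=0$ and $V^0(w^0)=1$. The function $h$ is universally measurable. Testing both groups with $\pi_s$ and using \eqref{eq:pis}, we find
\[g_s-\int h\,\dd\mu_s\ge0,\qquad1-g_s+\int h\,\dd\mu_s\ge1.\]
Therefore
\begin{equation}\label{eq:h}
\int h\,\dd\mu=g(\mu)\qquad\text{for all }\mu\in\Theta.
\end{equation}
Next fix $z\in\Can$, and consider the strategy $y_1=\omega_1+s$, $y_2=z$. For a worker, take $s$ with $g_s=0$; this gives $1-h(z)\ge0$. For a principal, take $s$ with $g_s=1$; this gives $1+h(z)\ge1$. Hence $0\le h\le1$.

\medskip\emph{Step 3: the medial limit.} For $b\in[0,1]^\N$, let $\beta_b\in\Pc(\Can)$ be the product of the Bernoulli laws with means $b_n$. Define $m(b)\coloneqq\int h\,\dd\beta_b$. This function is universally measurable, takes values in $[0,1]$ and equals $h$ on $\Can$.

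Let $\mu\in\Pc(\Can)$ have mean sequence $b$. Both $\frac12(\mu+\beta_{1-b})$ and $\frac12(\beta_b+\beta_{1-b})$ lie in $\Theta$, with $g=\frac12$. By \eqref{eq:h}, $\int h\,\dd\mu=m(b)$. Applying this to $\mu=\int\beta_b\,Q(\dd b)$ proves \eqref{eq:medial}. In particular, $m$ is affine.

From \eqref{eq:h} we also get $m(0)=0$, $m(1,1,\ldots)=1$ and $m(2^{-n}e_n)=0$, where $e_n$ is the $n$-th unit sequence. So $m$ extends to a positive linear functional on $\ell^\infty$ that fixes constants and vanishes on finitely supported sequences. Such a functional lies between $\liminf$ and $\limsup$. Hence $m$ is a medial limit.

\medskip\emph{Step 4: $w$ is not Borel.} We use a classical category argument, \emph{cf.}\ \cite{Ch}. If $w$ were Borel, so would be $h$. Since $h$ is invariant under changing finitely many digits, the topological zero--one law \cite[Theorem 8.47]{Ke} shows that $h$ equals a constant $\alpha$ on a comeager set $G$. Let $k\in\{2,3\}$. For each $j\le k$, the map $x\mapsto(\mathbf 1_{\{x_n=j\}})_n$ from $\{1,\ldots,k\}^\N$ to $\Can$ is continuous and open, so the preimage of $G$ is comeager. A point in all $k$ preimages gives a partition of $\N$ into $k$ sets whose indicators lie in $G$. By linearity of $m$, we get $k\alpha=1$ for both $k=2$ and $k=3$, a contradiction.
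\end{proof}

We can now state the final result.

\begin{theorem}\label{thm:equiv}
The market $\mathcal M$ has no equilibrium with Borel wages and no Borel dual pair of value $B$. Moreover, the following are equivalent.
\begin{enumerate}
\item A medial limit exists.
\item Every causal barycenter problem with Borel costs satisfying Assumption \ref{ass} has a dual pair of value $B$.
\item Every market with compact task space and bounded lower-semicontinuous costs has an equilibrium.
\item The market $\mathcal M$ has an equilibrium.
\end{enumerate}
In particular, if ZFC is consistent, each of these statements is independent of ZFC, and each is consistent with the failure of the continuum hypothesis.
\end{theorem}

\begin{proof}
The wages of an equilibrium, and those of a dual pair of value $B$, satisfy $\sum_iV^i(w^i)=B$, by Lemma \ref{lem:verif}.(i) and Proposition \ref{prop:weak}. So Proposition \ref{prop:market} gives the first claim and (iv)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm:medial}. For (ii)$\Rightarrow$(iii), an optimal plan exists by Lemma \ref{lem:compact} and $\kappa$ is bounded, so Lemma \ref{lem:verif}.(ii) applies. The implication (iii)$\Rightarrow$(iv) is clear. The last sentence follows from the results of Larson and Normann recalled in Section \ref{sec:setting}, since Martin's axiom is consistent with the failure of the continuum hypothesis.
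\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:trunc}
Let $(\nu,\pi^{0:N})$ be a plan of finite cost and let $\varepsilon>0$. There are a compact set $K\subseteq\Yc$ with $\nu(K)\ge1-\varepsilon$ and an adapted map $r:\Yc\to K$, equal to the identity on $K$, such that applying $r$ to the task increases the cost of the plan by at most $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $y^0\in\Yc$. We choose compact sets $K_t\subseteq\Yc_t$ containing $y^0_t$, successively in $t$. Given $K_1,\ldots,K_{t-1}$, there is $n$ such that $c^i\le L^i_n$ on $\Omega^i\times K_{1:t-1}\times\{y^0_{t:T}\}$ for all $i$. By tightness, we can choose $K_t$ with
\[\sum_i\int_{\{y_t\notin K_t\}}(1+L^i_n)\,\dd\pi^i\le\varepsilon/T.\]
Let $K\coloneqq K_{1:T}$ and $r(y)\coloneqq y$ on $K$. For $y\notin K$, put $r(y)\coloneqq(y_{1:t-1},y^0_{t:T})$, where $t$ is the first time with $y_t\notin K_t$. Since the costs are nonnegative, summing the above bounds over $t$ gives both estimates.
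\end{proof}

\begin{lemma}\label{lem:compact}
Endow each $\Omega^i$ with any Polish topology generating its Borel sets, and let the costs be nonnegative and lower-semicontinuous.
\begin{enumerate}
\item If the closed balls of $\Yc$ are compact and $d_\Yc(y^0,y)\le Cc^1(\omega,y)+\ell(\omega)$ for some $y^0$, $C$ and $\ell\in L^1(\P^1)$, then an optimal plan exists. This applies in particular when $\Yc$ is compact.
\item If $\Yc$ is compact and nonnegative lower-semicontinuous costs $c_n$ increase to $c$, then $B(c_n)\uparrow B(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be bounded Borel on $\Omega^i$ and $\psi$ bounded continuous on $\Yc$. Approximating $\chi$ in $L^1(\P^i)$ by bounded continuous functions shows that $\pi\mapsto\int\chi\psi\,\dd\pi$ is weakly continuous on the measures with first marginal $\P^i$. By \eqref{eq:causal}, the set of plans is weakly closed.

In (i), the first moments of $\nu$ are bounded along a minimizing sequence. The sequence is therefore tight, and any limit point is optimal by lower-semicontinuity. In (ii), take a limit point of optimal plans for the $c_n$. Its $c_k$-cost is at most $\lim_nB(c_n)$ for every $k$. By monotone convergence, so is its $c$-cost.
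\end{proof}

\begin{lemma}\label{lem:cluster}
Let $x_j$, $j\in\N$, be measurable maps from a measurable space to $\R^\N$. Suppose that, at each point, each coordinate sequence $(x_{j,l})_j$ is bounded. Then there is a measurable map $x$ which, at each point, is the limit of a subsequence of $(x_j)_j$.
\end{lemma}

\begin{proof}
Define the coordinates of $x$ recursively by
\[x_{(l)}\coloneqq\inf_{p\in\N}\ \sup\big\{x_{j,l}\,\big\vert\,j\ge p\text{ and }|x_{j,k}-x_{(k)}|<1/p\text{ for all }k<l\big\}.\]
Suppose that $(x_{(k)})_{k<l}$ is a cluster point of the first $l-1$ coordinates. Then the sets in braces are nonempty, bounded and decreasing in $p$. Choosing for each $p$ an index within $1/p$ of the supremum shows that $(x_{(k)})_{k\le l}$ is a cluster point of the first $l$ coordinates. By induction, $x$ is a cluster point in the metrizable space $\R^\N$. It is measurable because only countable operations are involved.
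\end{proof}

\end{document}
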